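\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts, amssymb, amsmath, mathtools}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\psitwo}{{\psi_2}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the matrix deviation inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liaw, Mehrabian, Plan and Vershynin proved that for an isotropic, sub-gaussian $m\times n$ matrix $A$,
the process $Z_x=\|Ax\|_2-\sqrt m\|x\|_2$ is controlled on any bounded set by the Gaussian complexity of that set.
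The main work in their proof is to bound the increments of $Z_x$.
We show that this step needs no probability: for every matrix $A$, the increments of $Z_x$ on a plane
are bounded by its values at four fixed unit vectors.
Concentration on a single vector is therefore enough. The resulting proof also gives the optimal dependence
on the sub-gaussian norm. We include a short proof of Talagrand's comparison inequality,
which earlier proofs quote, so the argument is self-contained.
\end{abstract}

\maketitle

\section{Introduction}

The {\em sub-gaussian norms} of a random variable $Z$ and of a random vector $X$ in $\R^n$ are
$$
\|Z\|_\psitwo := \inf\big\{K>0:\ \E\exp(Z^2/K^2)\le 2\big\},
\qquad
\|X\|_\psitwo := \sup_{\theta\in S^{n-1}}\|\ip{X}{\theta}\|_\psitwo .
$$
An $m\times n$ random matrix $A$ is called {\em isotropic and sub-gaussian} if its rows $A_i$ are independent and satisfy
\begin{equation}\label{eq: A}
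\E A_iA_i^{\mathsf T}=I,\qquad \|A_i\|_\psitwo\le K.
\end{equation}
The rows need not be centered or identically distributed. By Jensen's inequality, \eqref{eq: A} forces $K^2\ge 1/\log 2>1$.
The {\em Gaussian complexity}, {\em Gaussian width} and {\em radius} of a nonempty bounded set $T\subset\R^n$ are
$$
\gamma(T):=\E\sup_{x\in T}|\ip gx|,\qquad
w(T):=\E\sup_{x\in T}\ip gx,\qquad
\rad(T):=\sup_{x\in T}\|x\|_2,
$$
where $g\sim N(0,I_n)$. The letter $C$ always stands for an absolute constant.

The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Matrix deviation inequality]\label{thm: deviation}
If $A$ is an isotropic, sub-gaussian matrix, then every nonempty bounded set $T\subset\R^n$ satisfies
$$
\E\sup_{x\in T}\Big|\|Ax\|_2-\sqrt m\|x\|_2\Big|\le CK\sqrt{\log K}\,\gamma(T)\le CK^2\gamma(T).
$$
\end{theorem}

The bound with $K^2$ is the main result of C.~Liaw, A.~Mehrabian, Y.~Plan and R.~Vershynin \cite{LMPV}.
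The factor $K\sqrt{\log K}$ is due to H.~Jeong, X.~Li, Y.~Plan and \"O.~Y{\i}lmaz \cite{JLPY}, who also showed that it is optimal.

Both papers prove that the process inside the supremum has sub-gaussian increments, and then quote Talagrand's theorem.
Concentration at a single point $x$ is the easy part of the increment bound.
The hard part is a second probabilistic argument, which compares two nearby points $x$ and $y$.
Our main observation is that this second argument can be dropped.

\begin{theorem}[Sub-gaussian increments]\label{thm: increments}
Let $A$ be an $m\times n$ random matrix with an arbitrary distribution, and let $\rho\ge0$. Put
\begin{equation}\label{eq: Z}
Z_x:=\|Ax\|_2-\rho\|x\|_2,\qquad \sigma:=\sup_{\theta\in S^{n-1}}\|Z_\theta\|_\psitwo .
\end{equation}
Then
\begin{equation}\label{eq: increments}
\|Z_x-Z_y\|_\psitwo\le 60\,\sigma\|x-y\|_2\quad\text{for all }x,y\in\R^n.
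\end{equation}
If $A$ is isotropic and sub-gaussian and $\rho=\sqrt m$, then $\sigma\le CK\sqrt{\log K}$.
\end{theorem}

The reason for \eqref{eq: increments} is that $x$ and $y$ lie in a plane.
In a suitable complex coordinate on that plane, $\|Az\|_2=|\alpha+\beta z^2|$ on the unit circle.
Such a function can be nearly constant only if it also has a small Lipschitz constant.
The details take a few lines and are given in Section~\ref{s: increments}.

The tail bound of \cite{LMPV, JLPY} comes out of the same argument.

\begin{theorem}[Matrix deviation inequality: tail bound]\label{thm: tail}
Let $A$ and $T$ be as in Theorem~\ref{thm: deviation}, and let\footnote{The statement in \cite[Theorem~1.4]{LMPV}
allows all $u\ge0$, but small $u$ must be excluded. Take $m=n=1$, $T=\{1\}$ and $A$ uniform on $\{0,\sqrt2\}$.
Then $w(T)=0$, while the deviation is always at least $\sqrt2-1$.} $u\ge1$.
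With probability at least $1-\exp(-u^2)$,
$$
\sup_{x\in T}\Big|\|Ax\|_2-\sqrt m\|x\|_2\Big|\le CK\sqrt{\log K}\,\big[w(T)+u\rad(T)\big].
$$
\end{theorem}

For a reader who takes Talagrand's comparison inequality as known, as \cite{LMPV} does,
the proof of Theorem~\ref{thm: deviation} consists of Section~\ref{s: increments} and one paragraph of Section~\ref{s: prelim}.
In Section~\ref{s: comparison proof} we prove the comparison inequality too, by adapting an idea of I.~Zadik \cite{Zadik}.
Thus the three theorems above rely on no result from the references.

\section{Applications}

Since \eqref{eq: increments} assumes no independence, the proof applies to any random matrix that concentrates on single vectors.

\begin{corollary}[From single vectors to sets]\label{cor: general}
Let $A$ be any random matrix, and let $Z_x$ and $\sigma<\infty$ be as in \eqref{eq: Z}.
For every nonempty bounded $T\subset\R^n$ and every $u\ge1$,
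$$
\E\sup_{x\in T}|Z_x|\le C\sigma\gamma(T),
\qquad
\PP\Big\{\sup_{x\in T}|Z_x|>C\sigma\big[w(T)+u\rad(T)\big]\Big\}\le e^{-u^2}.
$$
\end{corollary}

This is proved in Section~\ref{s: prelim}. The two examples below are not used later.

\subsection{Independent columns}
Suppose the columns of $A$ are independent, centered unit vectors with sub-gaussian norms at most $K$.
Y.~Plan and R.~Vershynin \cite[Proposition~4.3]{PV} show that $\sigma\le CK$ for $\rho=1$.
Their increment bound \cite[Theorem~4.1]{PV} is then a case of \eqref{eq: increments},
and their deviation inequality \cite[Theorem~1.3]{PV} is a case of Corollary~\ref{cor: general}.

\subsection{Random projections}
Let $A$ consist of the first $m$ rows of $\sqrt n\,U$, where $U$ is a uniformly distributed $n\times n$ orthogonal matrix.
Concentration of measure on the sphere gives $\sigma\le C$ for $\rho=\sqrt m$, see \cite[Chapter~5]{HDP}.
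So the matrix deviation inequality holds for this matrix too, although its rows are dependent.

\section{Comparison with known results}

For Gaussian matrices, the approach through sub-gaussian increments is due to G.~Schechtman \cite{Schechtman}.
Earlier uniform bounds for sub-gaussian matrices appear in \cite{KM, MPT, Dirksen}.

The simplest previous proof of Theorem~\ref{thm: deviation} that we know is the one in \cite[Section~5]{LMPV},
presented also in \cite[Section~9.1]{HDP}. It gives the factor $K^2$.
After proving concentration on a single vector, it estimates the tail of $(\|Ax\|_2-\|Ay\|_2)/\|x-y\|_2$ for unit vectors $x,y$,
separately above and below the level $2\sqrt m$. In the lower range it passes to a difference of squares,
applies Bernstein's inequality a second time, to $\sum_i\ip{A_i}{x-y}\ip{A_i}{x+y}$,
and discards the event on which the denominator $\|Ax\|_2+\|Ay\|_2$ is small.
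All of this is replaced here by the identity \eqref{eq: ellipse} and the two inequalities that follow it.
The extensions in \cite{JLPY, PV} each prove an increment bound for their own model.
We have not seen Lemma~\ref{lem: four} or the distribution-free inequality \eqref{eq: increments} elsewhere.

The other ingredients of Section~\ref{s: increments} are known.
The net argument is the usual one for operator norms, and the passage from unit vectors to all vectors follows \cite{LMPV}.
Proposition~\ref{prop: single} comes from \cite{JLPY}, as does the idea of using the first moment of $\ip{A_i}{\theta}^2$ to improve on $K^2$.
We give a direct proof, which ends in the same way as that of \cite[Theorem~3.1.1]{HDP}.

The comparison inequality is a consequence of M.~Talagrand's majorizing measure theorem \cite{T87, T05};
for its tail form see \cite{Dirksen}.
I.~Zadik \cite{Zadik}, building on work of J.~Liu \cite{Liu}, recently proved the majorizing measure theorem
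by estimating a random point of $T$ from an observation with Gaussian noise. Section~\ref{s: comparison proof} rests on his idea.
Step~1 there is a dyadic form of his area identity; R.~Pathak and N.~Zhivotovskiy \cite{PZ} found a closely related identity.
Step~2 is a discrete version of the classical relation between information and mean square error \cite{Duncan, GSV}, which Zadik also uses.
Bounding a selected value of a process by information, and chaining such bounds, go back to \cite{RZ, AAV, ZTL}.
Our shortcut is to use the estimators themselves as the chain.
This avoids majorizing measures, as well as the rate-distortion function and the minimax argument in \cite{Zadik}.

\section{Preliminaries}\label{s: prelim}

\subsection{Talagrand's comparison inequality}
We use the following form, which is proved in Section~\ref{s: comparison proof}.
Up to constants, the case $h=\log2$ is the usual statement. Other values of $h$ serve only for the tail bound.

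\begin{theorem}[Comparison inequality]\label{thm: comparison}
Let $(Z_x)_{x\in\R^n}$ be a random process with continuous paths and $Z_0=0$. Suppose that for some $h>0$,
\begin{equation}\label{eq: h}
\E\exp\bigg(\frac{(Z_x-Z_y)^2}{\|x-y\|_2^2}\bigg)\le e^h\quad\text{for all }x\ne y.
\end{equation}
Then every nonempty bounded set $T\subset\R^n$ satisfies
$$
\E\sup_{x\in T}|Z_x|\le 16\,w(T)+3\sqrt h\,\rad(T).
$$
\end{theorem}

\subsection{Deduction of Corollary~\ref{cor: general} and Theorems~\ref{thm: deviation} and~\ref{thm: tail}}
Let $Z_x$ be as in \eqref{eq: Z}. We may assume $\sigma>0$, since otherwise the process vanishes almost surely. Put $M:=60\sigma$.
By \eqref{eq: increments}, the process $Z_x/M$ satisfies \eqref{eq: h} with $h=\log 2$.
As $w(T)\le\gamma(T)$ and $\rad(T)\le\sqrt{\pi/2}\,\gamma(T)$, we get
$$
\E\sup_{x\in T}|Z_x|\le 20M\gamma(T).
$$

For the tail bound, let $B$ be the event that $\sup_{x\in T}|Z_x|/M$ exceeds $16w(T)+3\sqrt{u^2+1}\,\rad(T)$.
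Suppose $\PP(B)>e^{-u^2}$. Then under the conditional measure $\PP(\,\cdot\mid B)$, the process $Z_x/M$ satisfies \eqref{eq: h} with $h=u^2+1$.
The conclusion of Theorem~\ref{thm: comparison} for this measure contradicts the definition of $B$.
Hence $\PP(B)\le e^{-u^2}$, which proves Corollary~\ref{cor: general}.
Inserting the bound on $\sigma$ from Theorem~\ref{thm: increments} gives Theorems~\ref{thm: deviation} and~\ref{thm: tail}. \qed

\section{Proof of Theorem~\ref{thm: increments}}\label{s: increments}

\begin{proposition}[Concentration on a single vector]\label{prop: single}
If $A$ is isotropic and sub-gaussian and $\theta\in S^{n-1}$, then
$\big\|\,\|A\theta\|_2-\sqrt m\,\big\|_\psitwo\le CK\sqrt{\log K}$.
\end{proposition}

\begin{proof}
Put $p:=\log(2K^2)\ge1$ and $L:=4K^2p$. For each $i$, the variable $Y:=\ip{A_i}{\theta}^2$ satisfies $\E Y=1$ and $\E e^{Y/K^2}\le2$. Therefore
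$$
\E Y^2e^{Y/L}
\le\frac Le\,\E Ye^{2Y/L}
\le\frac Le\Big(\E Ye^{Y/(2K^2)}\Big)^{1/p}
\le\frac Le(2K^2)^{1/p}=L.
$$
The first and third steps use $y\le (b/e)e^{y/b}$, with $b=L$ and $b=2K^2$ respectively.
The second is Jensen's inequality for the probability measure $Y\,d\PP$.
Since $e^z\le1+z+z^2e^{|z|}/2$, it follows that
$$
\E e^{\lambda(Y-1)}\le e^{-\lambda}\big(1+\lambda+L\lambda^2/2\big)\le e^{L\lambda^2/2}\quad\text{for }|\lambda|\le1/L.
$$
Let $t>0$ and $v:=\max(t,\sqrt m)$. If $\big|\|A\theta\|_2-\sqrt m\big|\ge t$, then $\|A\theta\|_2+\sqrt m\ge v$,
and so $\big|\|A\theta\|_2^2-m\big|\ge tv$.
By independence of the rows and the exponential Markov inequality with $\lambda=\pm t/(Lv)$, this has probability at most
$$
2\exp\Big(\frac{mt^2}{2Lv^2}-\frac{t^2}{L}\Big)\le2\exp\Big(-\frac{t^2}{2L}\Big).
$$
Integrating this tail bounds the sub-gaussian norm by $\sqrt{6L}\le CK\sqrt{\log K}$.
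\end{proof}

The next lemma is deterministic.

\begin{lemma}[Four directions]\label{lem: four}
Let $E$ be a two-dimensional subspace of $\R^n$, and let $\pm\theta_1,\dots,\pm\theta_4$ be the vertices of a regular octagon
inscribed in its unit circle. For any $m\times n$ matrix $A$ and any $\rho\ge0$, the function $Z_x=\|Ax\|_2-\rho\|x\|_2$ satisfies
$$
|Z_x-Z_y|\le15\,\|x-y\|_2\max_{j\le4}|Z_{\theta_j}|\quad\text{for all }x,y\in E.
$$
\end{lemma}

\begin{proof}
Let $\delta$ be the maximum of $|Z_z|$ on the unit circle of $E$.
Diagonalizing the quadratic form $\|Az\|_2^2$ on $E$, we can identify $E$ isometrically with $\mathbb C$ so that
$\|Az\|_2=|a\operatorname{Re}z+ib\operatorname{Im}z|$ for some $a,b\ge0$.
Both $a$ and $b$ are within $\delta$ of $\rho$, so $|a-b|\le2\delta$. For $|z|=1$ we have
\begin{equation}\label{eq: ellipse}
\|Az\|_2=\Big|\frac{a+b}2\,z+\frac{a-b}2\,\bar z\Big|=\Big|\frac{a+b}2+\frac{a-b}2\,z^2\Big|.
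\end{equation}
The triangle inequality now gives
\begin{equation}\label{eq: circle}
|Z_z-Z_v|\le\delta|z^2-v^2|\le2\delta|z-v|\quad\text{whenever }|z|=|v|=1.
\end{equation}
Every point of the circle is within $\pi/8$ of some $\pm\theta_j$, and $Z$ is even. Hence
$$
\delta\le\max_j|Z_{\theta_j}|+\frac\pi4\,\delta,
\quad\text{and so}\quad
\delta\le5\max_j|Z_{\theta_j}|.
$$
Finally, write $x=sz$ and $y=tv$ with $|z|=|v|=1$ and, say, $0\le s\le t$.
Since $|x-y|^2=(t-s)^2+st|z-v|^2$, homogeneity and \eqref{eq: circle} yield
\[
|Z_x-Z_y|\le s|Z_z-Z_v|+(t-s)|Z_v|\le2\delta s|z-v|+\delta(t-s)\le3\delta|x-y|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: increments}]
If $n=1$, then $Z_x=|x|Z_1$ and \eqref{eq: increments} is clear.
Otherwise fix a two-dimensional subspace containing $x$ and $y$, and an octagon in it. Neither depends on $A$, so Lemma~\ref{lem: four} gives
$$
\|Z_x-Z_y\|_\psitwo\le15\,\|x-y\|_2\sum_{j=1}^4\|Z_{\theta_j}\|_\psitwo\le60\,\sigma\|x-y\|_2.
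$$
The last assertion of the theorem is Proposition~\ref{prop: single}.
\end{proof}

\section{Proof of Theorem~\ref{thm: comparison}}\label{s: comparison proof}

By continuity and monotone convergence we may assume that $T$ is finite. We may also assume that $r:=\rad(T)>0$.
All ties below are broken by a fixed ordering of $T$.

Let $X\in T$ be the point at which $|Z_x|$ is largest. We approximate $X$ by adding noise and rounding back to $T$.
Put $s_k:=2^k\sqrt h/(2r)$ for $k\ge0$, and let $g_1,g_2,\dots$ be independent $N(0,I_n)$ vectors, independent of $Z$.
Set $X_0:=0$ and, for $k\ge1$,
$$
Y_k:=X+g_k/s_k,\qquad X_k:=\text{the point of $T$ nearest to $Y_k$}.
$$
Write $d_k:=\E\|X-X_k\|_2^2$ and $S:=\sum_{k\ge0}s_kd_k$.

\medskip

{\em Step 1: the width bounds the errors.}
For $s\ge0$ define
$$
F(s):=\E\max_{x\in T}\Big[\ip{g_k}{x-X}-\frac s2\|x-X\|_2^2\Big].
$$
This does not depend on $k$. Choosing $x=X$ shows that $F(s)\ge0$, and $\E\ip{g_k}{X}=0$ shows that $F(s)\le w(T)$.
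Expanding $\|Y_k-x\|_2^2$, we see that for $s=s_k$ the maximum is attained at $X_k$.
Using the same point as a candidate for $s=s_{k-1}=s_k/2$, we get
$$
F(s_{k-1})\ge F(s_k)+s_kd_k/4.
$$
Sum over $k\ge1$ and use $d_0\le r^2$ to obtain
\begin{equation}\label{eq: S}
S\le4w(T)+s_0r^2.
\end{equation}
In particular $\sum_kd_k<\infty$, so $X_k\to X$ almost surely.

\medskip

{\em Step 2: the errors bound the increments.}
Fix $k\ge1$ and let
$$
\xi_k:=\frac{|Z_{X_k}-Z_{X_{k-1}}|}{\|X_k-X_{k-1}\|_2},\qquad\text{with }0/0:=0.
$$
We cannot apply \eqref{eq: h} directly, because the points $X_j$ depend on $Z$. So we change the measure.
Let $P$ be the joint law of $(Z_x)_{x\in T}$ and $Y_1,\dots,Y_k$.
Let $Q$ be their joint law when the $Y_j$ are instead generated recursively by $Y_j=X_{j-1}+g_j/s_j$,
where still $X_0=0$ and $X_j$ is the point of $T$ nearest to $Y_j$.
Under $Q$ the points $X_0,\dots,X_k$ are independent of $Z$, so \eqref{eq: h} gives $\E_Q\exp(\xi_k^2)\le e^h$.
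Dividing the Gaussian densities, we find that
$$
\Lambda:=\log\frac{dP}{dQ}=\sum_{j=1}^k\frac{s_j^2}2\Big(\|Y_j-X_{j-1}\|_2^2-\|Y_j-X\|_2^2\Big).
$$
Under $P$, the vector $Y_j-X=g_j/s_j$ is centered and independent of $X-X_{j-1}$.
Hence the $j$th term has mean $s_j^2d_{j-1}/2=2s_{j-1}^2d_{j-1}$. By Jensen's inequality,
$$
\E_P(\xi_k^2-\Lambda)\le\log\E_P\exp(\xi_k^2-\Lambda)=\log\E_Q\exp(\xi_k^2)\le h.
$$
Thus, under the original measure,
\begin{equation}\label{eq: xi}
\E\xi_k^2\le h+2\sum_{j=0}^{k-1}s_j^2d_j.
\end{equation}

\medskip

{\em Step 3: summation.}
Since $Z_{X_0}=0$ and $X_k\to X$, we have
$$
|Z_X|\le\sum_{k\ge1}\xi_k\|X_k-X_{k-1}\|_2
\le\sum_{k\ge1}\frac{\xi_k^2}{2s_k}+\sum_{k\ge1}\frac{s_k}2\|X_k-X_{k-1}\|_2^2.
$$
By \eqref{eq: xi} and the identity $\sum_{k>j}1/s_k=1/s_j$, the first sum on the right has mean at most $h/(2s_0)+S$.
The second has mean at most $\sum_{k\ge1}s_k(d_k+d_{k-1})\le3S$.
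Using \eqref{eq: S} and $s_0=\sqrt h/(2r)$, we conclude that
$$
\E\max_{x\in T}|Z_x|=\E|Z_X|\le\frac h{2s_0}+4s_0r^2+16w(T)=3\sqrt h\,r+16w(T).
$$
This is the required bound. \qed

\section{Further Thoughts}

Any proof of Theorem~\ref{thm: deviation} has to contain or quote some form of the comparison inequality.
Indeed, the case $m=1$ already implies that $\E\sup_{x\in T}|\ip Xx|\le CK^2\gamma(T)$
for every isotropic random vector $X$ with $\|X\|_\psitwo\le K$.
Similarly, Theorem~\ref{thm: tail} for a singleton $T$ gives back Proposition~\ref{prop: single}.
Apart from a comparison inequality and the single-vector bound, our proof uses only Lemma~\ref{lem: four}.

That lemma does not extend to arbitrary norms on $\R^m$.
Let the rows of an $m\times2$ matrix $A$, together with their negatives, be the vertices of a regular $2m$-gon inscribed in the unit circle,
and put $\alpha=\pi/(2m)$. On the circle, the function $\|Ax\|_\infty-\|x\|_2$ is bounded in absolute value by $1-\cos\alpha$,
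while its Lipschitz constant is at least $\sin\alpha$. The ratio of the second quantity to the first is unbounded as $m\to\infty$.
So the lemma does not replace the argument of \cite{Schechtman}, which treats general norms when $A$ is Gaussian.

\end{document}
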